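# Itô formulas for infinite dimensional volatility modulated Volterra processes with singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Itô formula of Benth and Süß for integrals with respect to a Hilbert-valued, volatility modulated Volterra process requires a kernel of semimartingale type. We remove this requirement. The kernel may blow up like $(t-s)^{H-1/2}$, and the volatility may anticipate the noise, with a Malliavin derivative of size $|t-s|^{-\rho}$. For $H>\max(1/4,\rho)$ we prove an Itô formula with the same Skorohod term as in the semimartingale case, without any time regularity of the volatility. For every $H\in(0,1/2)$ we prove a Stratonovich formula based on symmetric Riemann sums of order $\ell$, where $(2\ell+1)H>1/2+\rho$. Counterexamples show that neither range can be enlarged. The results apply to stochastic Volterra equations and to parabolic equations with multiplicative noise.

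**Keywords:** Itô formula; Malliavin calculus; singular kernels; symmetric Riemann sums; Volterra processes

## 1. Introduction

Fix $0<T<\infty$ and real separable Hilbert spaces $\mathcal H_0,\dots,\mathcal H_4$. Let $B$ be a cylindrical Wiener process on $\mathcal H_1$ and $(f_l)$ an orthonormal basis of $\mathcal H_1$. This article is about the chain rule for the processes
$$X(t)=\int_0^t g(t,s)\sigma(s)\,\delta B(s),\qquad Z(t)=\int_0^tY(s)\,dX(s).\tag{1.1}$$
The kernel $g(t,s)\in L(\mathcal H_0,\mathcal H_2)$ is deterministic. The Hilbert–Schmidt volatility $\sigma(s)\in L_2(\mathcal H_1,\mathcal H_0)$ and the integrand $Y(s)\in L(\mathcal H_2,\mathcal H_3)$ are random and need not be adapted. The second integral in (1.1) was introduced in [2] in one dimension and by Benth and Süß [4] in Hilbert spaces. It is a Skorohod integral plus a trace term; see Section 3.

For a bounded bilinear map $A$ and Hilbert–Schmidt operators $v,w$ on $\mathcal H_1$, write $A[v,w]=\sum_lA(vf_l,wf_l)$ and $A[v]^2=A[v,v]$. Theorem 5.2 of [4] states that, for $F:\mathcal H_3\to\mathcal H_4$,
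$$F(Z(t))=F(0)+\int_0^tF'(Z)Y\,dX-\frac12\int_0^tF''(Z(s))[Y(s)g(s,s)\sigma(s)]^2\,ds.\tag{1.2}$$
It assumes that $g(s,s)$ exists and that $\partial_tg$ is square integrable, so that $X$ is a Skorohod semimartingale. The integral, however, was designed for kernels that are singular on the diagonal. For such kernels neither the last term of (1.2) nor the trace term inside the $X$-integral is defined.

We treat the situation
$$\|g(t,s)\|\lesssim(t-s)^{-\alpha}+s^{-\alpha},\qquad \|D_a\sigma(s)\|\lesssim|a-s|^{-\rho},\qquad H:=\tfrac12-\alpha,$$
where $0<\alpha<1/2$, $0\le\rho<1/2$ and $D$ is the Malliavin derivative. Assumption 3.1 gives the exact hypotheses. Let $X_\varepsilon$ be the process with kernel $g(t,s)1_{\{t-s\ge\varepsilon\}}$, and put
$$J_\varepsilon(t)=\int_0^tF'(Z)Y\,dX_\varepsilon-\frac12\int_\varepsilon^tF''(Z(s))[Y(s)g(s,s-\varepsilon)\sigma(s-\varepsilon)]^2\,ds.\tag{1.3}$$
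Both terms may diverge as $\varepsilon\downarrow0$. Theorem 4.1 shows that the divergences cancel:
$$F(Z(t))=F(0)+\lim_{\varepsilon\downarrow0}J_\varepsilon(t)\qquad\text{if }H>\max(1/4,\rho).$$
It also gives a rate and a closed expression for the limit. Theorem 5.2 covers arbitrarily small $H$. It shows that symmetric Riemann sums of order $\ell$ converge to $F(Z(t))-F(0)$ if $(2\ell+1)H>1/2+\rho$, under an additional regularity assumption when $\rho<\alpha$. By Proposition 7.1, both conditions on the exponents are optimal, including at the endpoints.

The following examples place these results among earlier ones.

**Example 1.1 (Gaussian processes).** For scalar $X$ and $\sigma=1$, Alòs, Mazet and Nualart [1] proved Itô formulas for singular kernels with $H>1/4$, including one for integrals of adapted processes. Smaller $H$ can be reached by extending the divergence operator [6]; see also [3, 12]. These formulas integrate $F''$ against the variance of $X$, which is taken to have bounded variation. Theorem 4.1 does not assume this.

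Symmetric integrals of order $\ell$, and the threshold $H>1/(4\ell+2)$ for fractional Brownian motion, are due to Gradinaru, Nourdin, Russo and Vallois [9]; see also [6] for $\ell=1$. Riemann sums, critical cases and other Gaussian processes are studied in [5, 11, 13, 16]. This threshold is the case $\rho=0$ of our condition.

**Example 1.2 (Random volatility).** Sauri [17] obtained Itô formulas for Brownian semistationary processes in the regular range $H>1/2$. Russo and Viens [16] study unweighted odd variations of martingale convolutions, but state their Itô formula for Gaussian processes. We know of no earlier extension of (1.2) to singular kernels with a general volatility that depends on the noise, even in one dimension. An admissible example is the rough volatility $\sigma(s)=\exp\int_0^s(s-r)^{-\rho}dB(r)$.

**Example 1.3 (Equations with multiplicative noise).** Let $\sigma(s)=b(s,X(s))$. This includes stochastic Volterra equations with fractional kernels. It also includes mild solutions of $dX=-AX\,dt+b(t,X)\,dB$, where $A\ge c>0$ is self-adjoint on $\mathcal H_2$. In that case $g(t,s)=e^{-(t-s)A}$ and $\mathcal H_0$ is the completion of $\mathcal H_2$ under $\|A^{-\alpha}\cdot\|$.

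Here $\rho=\alpha$, and both the Itô formula and the trapezoidal rule hold for all $H>1/4$. The mild and functional Itô formulas of [7, 8, 18] are of a different kind. They differentiate along a lifted or conditioned process, and do not integrate $F'(X)$ against $X$.

We borrow three devices from the Gaussian theory: regularization of the kernel [1], the Taylor expansion at the midpoint [9], and the decomposition of a weighted variation into a divergence and correction terms [14]. The additional difficulty here is to control traces that need not converge absolutely, using only two Malliavin derivatives of $\sigma$ and $Y$. We do so by integrating parallel to the diagonal before taking norms.

Section 2 collects the tools and Section 3 estimates the increments of $Z$. The two formulas are proved in Sections 4 and 5. Section 6 treats Example 1.3, and Section 7 contains the counterexamples.

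The symbol $\lesssim$ hides a constant that depends only on $T$, $F$, the quadrature rule, the exponents and the constants in the assumptions. A bound on an $L^p(\Omega)$ or Sobolev norm is asserted, or assumed, for every $p\ge2$, with a constant depending on $p$. Such bounds can therefore be multiplied by Hölder's inequality. The notation $O(\cdot)$ refers to all $L^p(\Omega)$ norms.

## 2. Preliminaries

### 2.1. Hilbert-valued Malliavin calculus

We refer to [10, 15] for background. For a separable Hilbert space $E$, let $\|\cdot\|_{k,p}$ be the norm of $\mathbb D^{k,p}(E)$. Put $\|\cdot\|_p=\|\cdot\|_{0,p}$ and $\mathbb D^k(E)=\bigcap_p\mathbb D^{k,p}(E)$. We write $\delta(v)$ for the Skorohod integral over $[0,T]$ of an $L_2(\mathcal H_1,E)$-valued process $v$.

The divergence is continuous from $\mathbb D^{k+1,p}$ to $\mathbb D^{k,p}$ [15, Proposition 1.5.7]. With Minkowski's inequality this gives
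$$\|\delta(v)\|_{k,p}\lesssim\Big(\int_0^T\|v(r)\|_{k+1,p}^2\,dr\Big)^{1/2},\qquad k=0,1.\tag{2.1}$$
In particular, $\delta$ commutes with Bochner integrals taken in the norm on the right. If that norm is finite for $k=1$, then $D_a\delta(v)=v(a)+\delta(D_av)$ for almost every $a$. In the last term, the $\mathcal H_1$-argument created by $D_a$ is left free.

The operator $F'(Z)$ is bounded but in general not Hilbert–Schmidt, so we need one more notion. Let $C^k_{\rm pol}$ denote the maps with $k$ continuous, polynomially bounded Fréchet derivatives. A *multiplier* is a random operator $W=w(\xi)$, where $\xi\in\mathbb D^1(E_0)$, $w\in C^1_{\rm pol}(E_0;L(E,E'))$, and $E_0,E,E'$ are separable Hilbert spaces. Its derivative is the sequence of operators $D_aW=(w'(\xi)(D_a\xi)f_l)_l$. For a sequence $A=(A^l)$ of bounded operators, set
$$\|A\|^2=\sum_l\|A^l\|^2,\qquad \operatorname{tr}(Av)=\sum_lA^lvf_l.$$
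Then $\|\operatorname{tr}(Av)\|\le\|A\|\|v\|_{L_2}$. We define $\|W\|_{1,p}$ with these operator norms. The chain rule gives $\|Wv(r)\|_{1,p}\lesssim\|W\|_{1,2p}\|v(r)\|_{1,2p}$. If the right side of (2.1) is finite for $k=0$ and all $p$, then
$$W\delta(v)=\delta(Wv)+\int_0^T\operatorname{tr}(D_rW\,v(r))\,dr.\tag{2.2}$$
To see this, test against $e\in E'$ and apply [4, Proposition 2.2], which is (2.2) for Hilbert–Schmidt $W$, to the functional $\langle W^*e,\cdot\rangle$.

### 2.2. A majorant for increments of the kernel

Put $m_h(x)=h^{-\alpha}m(x/h)$ for $0<h\le T$, where
$$m(x)=\begin{cases}\min(|x|^{-\alpha},|x|^{-1-\alpha}),&x<0,\\ x^{-\alpha}+(1-x)^{-\alpha},&0<x<1,\\0,&x\ge1.\end{cases}$$

**Lemma 2.1.** *Let $j\in\{1,2\}$ and $c\ge0$ satisfy $j\alpha+c<1$, and let $0\le\rho<1/2$. Uniformly in $a\in\mathbb R$,*
$$\int m_h(x)^j|x-a|^{-c}dx\lesssim h^{1-j\alpha-c},\tag{2.3}$$
$$\Big(\int m_h(x)^2|x-a|^{-2\rho}dx\Big)^{1/2}\lesssim h^H\big(|a|^{-\rho}+|a-h|^{-\rho}\big).\tag{2.4}$$
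*Moreover,*
$$\Big\|\sum_{i\in\mathbb Z}m_h(\cdot-ih)\Big\|_{L^2[0,T]}\lesssim h^{-\alpha}.\tag{2.5}$$

*Proof.* By scaling, we may take $h=1$ in the first two bounds. The function $m^j$ lies in $L^q(\mathbb R)$ for $1\le q<1/(j\alpha)$. Use Hölder's inequality on $\{|x-a|<1\}$ and integrability of $m^j$ elsewhere to get (2.3).

For (2.4), let $d=\operatorname{dist}(a,\{0,1\})$. The set $\{|x-a|\ge d/2\}$ contributes $\lesssim d^{-2\rho}$, since $m\in L^2$. On its complement $m^2\lesssim1/d$, which gives the same bound.

Finally, $\sum_im(\cdot-i)$ is periodic and locally square integrable. This proves (2.5). ∎

### 2.3. Averages of Skorohod integrals

The next lemma gains a factor $h^{1/2-\rho}$ over the bound obtained by taking norms inside the $ds$-integral.

**Lemma 2.2.** *Let $\rho<H$, $c\in\{0,\rho\}$, and let $I\subset[0,T]$ be an interval. Suppose that the multipliers $W(s)$ and the processes $v(s,\cdot)$ are measurable in $s\in I$ and satisfy*
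$$\|W(s)\|_p\lesssim1,\qquad\|D_rW(s)\|_p\lesssim|r-s|^{-\rho}+r^{-\alpha},\qquad\|v(s,r)\|_{1,p}\lesssim m_h(r-s)|r-s|^{-c}.$$
*Then $\int_IW(s)\delta(v(s,\cdot))\,ds=O(h^{1-\alpha-\rho-c})$.*

*Proof.* We have $\|W(s)\|_{1,p}\lesssim1$ and $2\alpha+2c<1$. By (2.2), the integral equals
$$\delta\Big(\int_IW(s)v(s,\cdot)\,ds\Big)+\int_0^T\!\!\int_I\operatorname{tr}(D_rW(s)\,v(s,r))\,ds\,dr.$$
By (2.3), $\|\int_IW(s)v(s,r)ds\|_{1,p}\lesssim h^{1-\alpha-c}$ uniformly in $r$. Hence (2.1) bounds the first term by $h^{1-\alpha-c}$. Again by (2.3), the inner integral in the second term is $O(h^{1-\alpha-\rho-c}+r^{-\alpha}h^{1-\alpha-c})$. Integrating in $r$ completes the proof. ∎

## 3. Stochastic integration

The following hypotheses are in force from now on.

**Assumption 3.1.** Let $0<\alpha<\beta\le1/2$, $0\le\rho<1/2$ and $H=1/2-\alpha$.

(i) The kernel $g$ is measurable and vanishes for $t\le s$. For $s>0$ it is $C^1$ in $t\in(s,T]$, with derivative $\phi(t,s)$, and
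$$\|g(t,s)\|\lesssim(t-s)^{-\alpha}+s^{-\alpha},\qquad\|\phi(t,s)\|\lesssim(t-s)^{-1-\alpha}.$$

(ii) The process $\sigma$ is measurable, $\sigma(s)\in\mathbb D^2(L_2(\mathcal H_1,\mathcal H_0))$, and
$$\|\sigma(s)\|_p\lesssim1,\qquad\|D_a\sigma(s)\|_{1,p}\lesssim|a-s|^{-\rho}\quad(a\ne s).$$

(iii) We have $Y=Y_0+Y_1$. The part $Y_0$ is deterministic and $\beta$-Hölder in operator norm. The part $Y_1(u)$ belongs to $\mathbb D^2(L_2(\mathcal H_2,\mathcal H_3))$. For $k=0,1,2$ and $v<u$, the process $y=D_{a_1}\cdots D_{a_k}Y_1$ satisfies
$$\|y(u)\|_p\lesssim1,\qquad\|y(u)-y(v)\|_p\lesssim(u-v)^\beta+\sum_{i=1}^k1_{\{v<a_i\le u\}}.$$

We fix jointly measurable versions of the derivatives for which these bounds hold at all times. It is understood that $D_aY_1(u)\in\mathbb D^1$, with derivative $r\mapsto D_rD_aY_1(u)$.

Condition (ii) implies $\|\sigma(s)\|_{2,p}\lesssim1$. Condition (iii) implies that $Y$ is $\beta$-Hölder for $\|\cdot\|_{2,p}$, where $Y_0$ is always measured in operator norm. The indicators allow the jump of $D_aB(u)=1_{\{a\le u\}}$. In one dimension, for instance, every $C^2_{\rm pol}$ function of $(B(u),B(T))$ with Lipschitz second derivative is admissible. Also $D_sY(s)=\lim_{u\downarrow s}D_sY(u)$, in agreement with [4, Example 4.4].

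Following [1, 2, 4], set
$$\mathcal K_g(y)(t,s)=y(s)g(t,s)+\int_s^t(y(u)-y(s))\,g(du,s)\tag{3.1}$$
for $s<t$, and $\mathcal K_g(y)(t,s)=0$ otherwise. Here $g(du,s)=\phi(u,s)du$, and the integral converges for $y=Y$ because $\beta>\alpha$. Put
$$\Gamma(t,s)=\mathcal K_g(Y)(t,s)\sigma(s),\qquad\tau(t,s)=\operatorname{tr}\big(\mathcal K_g(D_sY)(t,s)\sigma(s)\big).$$
The integral of [4, Definition 3.2] is
$$Z(t)=\int_0^tY\,dX=\delta(\Gamma(t,\cdot))+\int_0^t\tau(t,s)\,ds.\tag{3.2}$$
Directly from (3.1),
$$\partial_u\Gamma(u,s)=Y(u)\phi(u,s)\sigma(s),\qquad\Gamma(u,s)=Y(s)g(u,s)\sigma(s)+O((u-s)^{\beta-\alpha}).\tag{3.3}$$
The next proposition shows that $Z(u)\in\mathbb D^1$. We always use the following version of its derivative:
$$D_aZ(u)=\Gamma(u,a)+N(u,a),\qquad N(u,a)=\delta(D_a\Gamma(u,\cdot))+\int_0^uD_a\tau(u,r)\,dr.\tag{3.4}$$

**Proposition 3.2.** *Let $0\le s<u=s+h\le T$, and put*
$$K(r)=\mathcal K_g(Y)(u,r)-\mathcal K_g(Y)(s,r),\qquad\gamma(r)=K(r)\sigma(r),\qquad\gamma_a(r)=K(r)D_a\sigma(r).$$
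*For $a\notin\{0,s,u\}$, all terms below are well defined and*
$$\|\gamma(r)\|_{2,p}\lesssim m_h(r-s),\qquad\|\gamma_a(r)\|_{1,p}\lesssim m_h(r-s)|r-a|^{-\rho},\tag{3.5}$$
$$\|Z(u)-Z(s)\|_{1,p}\lesssim h^H,\qquad Z(u)-Z(s)=\delta(\gamma)+O(h^{1-\alpha}),\tag{3.6}$$
$$N(u,a)-N(s,a)=\delta(\gamma_a)+O(h^H),\tag{3.7}$$
$$\|N(u,a)-N(s,a)\|_p+\Big(\int_0^T\|D_a\gamma(r)\|_p^2dr\Big)^{1/2}\lesssim h^H\big(|a-s|^{-\rho}+|a-u|^{-\rho}\big).\tag{3.8}$$
*If $\rho<H$, then $N(u,a)$ is defined and (3.5), (3.7) hold for every $a$, and*
$$\|N(u,a)-N(s,a)\|_p\lesssim h^{H-\rho},\qquad\|N(u,a)\|_p\lesssim1.\tag{3.9}$$

*Proof.* For $y=Y$, the integral in (3.1) converges in $\|\cdot\|_{2,p}$. For $y=D_aY$, it converges in $\|\cdot\|_{1,p}$. So Malliavin derivatives pass through $\mathcal K_g$.

If $r<s$, then $K(r)=\int_s^uY(v)\phi(v,r)dv$ and $\int_s^u\|\phi(v,r)\|dv\lesssim m_h(r-s)$. If $s<r<u$, then $K(r)=\mathcal K_g(Y)(u,r)$. In this case $1+\|g(u,r)\|\lesssim m_h(r-s)$, because $r\ge r-s$. An indicator in (iii) with $r<a_i\le u$ contributes at most $\int_{a_i}^u(v-r)^{-1-\alpha}dv$. For $k\le2$ we obtain
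$$\|D_{a_1}\cdots D_{a_k}K(r)\|_p\lesssim m_h(r-s)+\sum_{i=1}^ke_{a_i}(r),\qquad e_a(r)=1_{\{s<r<a\le u\}}(a-r)^{-\alpha}.\tag{3.10}$$
Note that $e_r(r)=0$, that $(\int e_a(r)^2da)^{1/2}\lesssim m_h(r-s)$, and that $(\int e_a(r)^2dr)^{1/2}\lesssim h^H$. Therefore
$$\|K(r)\|_{2,p}+\|D_rK(r)\|_{1,p}\lesssim m_h(r-s),\qquad\|D_aK(r)\|_{1,p}\lesssim m_h(r-s)+e_a(r).$$
This gives (3.5).

The difference $\tau(u,r)-\tau(s,r)=\operatorname{tr}(D_rK(r)\sigma(r))$ has $\|\cdot\|_{1,p}$ norm $\lesssim m_h(r-s)$. Thus (2.1) and (2.3) give (3.6).

Next, $D_a\gamma=\gamma_a+(D_aK)\sigma$, and $\int\|D_aK(r)\sigma(r)\|^2_{1,p}dr\lesssim h^{2H}$. By (3.10),
$$\|D_a(\tau(u,r)-\tau(s,r))\|_p\lesssim m_h(r-s)|r-a|^{-\rho}+e_a(r).$$
The integral of the right side in $r$ is $\lesssim h^H$ by the Cauchy–Schwarz inequality. This proves (3.7). Applying (2.1) and (2.4) to $\gamma_a$ gives (3.8). If $\rho<H$, we can use (2.3) with $j=2$ and $c=2\rho$ instead, for every $a$, and get the first bound in (3.9).

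The case $s=0$, where $Z(0)=0$ and $N(0,a)=0$, shows that all the terms exist. It also gives the second bound in (3.9). ∎

## 4. An Itô formula

In this section $H>\max(1/4,\rho)$, which is the same as $\max(\alpha,\rho)<H$. Let $U=F'(Z)Y$. We first separate the singular part of $D_sU(u)$. For $s\le u$, define the sequence of operators $\Psi(u,s)$ by
$$\Psi^l(u,s)=F''(Z(u))\big(N(u,s)f_l,Y(u)\,\cdot\,\big)+F'(Z(u))\big(D_sY(u)f_l\big).$$
By (3.4), for $s<u$ and $k\in L(\mathcal H_0,\mathcal H_2)$,
$$\operatorname{tr}(D_sU(u)k\sigma(s))=F''(Z(u))[\Gamma(u,s),Y(u)k\sigma(s)]+\operatorname{tr}(\Psi(u,s)k\sigma(s)).\tag{4.1}$$
Unlike $D_sU(s)$, the term $\Psi(s,s)$ is finite, by (3.9). We freeze $F''(Z)$ and $\Psi$ at time $s$ and set
$$\begin{aligned}\mu(u,s)&=\tfrac12F''(Z(s))[\Gamma(u,s)]^2+\operatorname{tr}\big(\Psi(s,s)g(u,s)\sigma(s)\big),\\
\lambda_1(u,s;k)&=\big(F''(Z(u))-F''(Z(s))\big)[\Gamma(u,s),Y(u)k\sigma(s)],\\
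\lambda_2(u,s;k)&=\operatorname{tr}\big((\Psi(u,s)-\Psi(s,s))k\sigma(s)\big).\end{aligned}$$
Write $\lambda(u,s)=(\lambda_1+\lambda_2)(u,s;\phi(u,s))$. By (3.3), (4.1) and the symmetry of $F''$,
$$\operatorname{tr}\big(D_sU(u)\phi(u,s)\sigma(s)\big)=\partial_u\mu(u,s)+\lambda(u,s).\tag{4.2}$$
We do not claim that $\lambda$ is integrable over $\{s<u\}$, so the order of integration in (4.4) below matters.

The kernel $g_\varepsilon(t,s)=g(t,s)1_{\{t-s\ge\varepsilon\}}$ of $X_\varepsilon$ has bounded variation in $t$, and (3.1) becomes
$$\mathcal K_{g_\varepsilon}(y)(t,s)=1_{\{s\le t-\varepsilon\}}\Big(y(s+\varepsilon)g(s+\varepsilon,s)+\int_{s+\varepsilon}^ty(u)\phi(u,s)\,du\Big).\tag{4.3}$$
The first term of (1.3) is defined by (3.2), with $U$ and $g_\varepsilon$ in place of $Y$ and $g$. It involves $D_sU(u)$ only for $u\ge s+\varepsilon$.

**Theorem 4.1.** *Suppose that Assumption 3.1 holds with $H>\max(1/4,\rho)$. Let $F\in C^4_{\rm pol}(\mathcal H_3;\mathcal H_4)$ and $t\in(0,T]$, and put*
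$$\theta=\min\{H-\alpha,\ \beta-\alpha,\ 2(H-\rho)\}>0.$$
*Then $\mathcal K_g(F'(Z)Y)(t,\cdot)\sigma$ belongs to $L^2([0,t];\mathbb D^{1,p})$ for every $p$, and almost surely*
$$\begin{aligned}F(Z(t))=F(0)&+\int_0^t\mathcal K_g(F'(Z)Y)(t,s)\sigma(s)\,\delta B(s)\\&+\int_0^t\mu(t,s)\,ds+\int_0^t\Big(\int_0^{t-h}\lambda(s+h,s)\,ds\Big)dh.\end{aligned}\tag{4.4}$$
*The inner integral in the last term is $O(h^{\theta-1})$. Moreover, for $0<\varepsilon<t$,*
$$\|F(Z(t))-F(0)-J_\varepsilon(t)\|_p\lesssim\varepsilon^\theta.\tag{4.5}$$

The main step is the following estimate.

**Lemma 4.2.** *Under the hypotheses of Theorem 4.1, let $k(s)\in L(\mathcal H_0,\mathcal H_2)$ be deterministic and measurable, with $\|k(s)\|\lesssim1$. Then*
$$\int_0^{t-h}\lambda_i(s+h,s;k(s))\,ds=O(h^{\alpha+\theta}),\qquad i=1,2.$$

*Proof.* We may assume $\rho\ge\alpha$, since raising $\rho$ to $\alpha$ preserves the hypotheses and the value of $\theta$. Then (3.3), (3.4) and (3.9) give
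$$\|D_rZ(s)\|_p+\|D_rY(s)\|_p+\|D_r\sigma(s)\|_p\lesssim|r-s|^{-\rho}+r^{-\alpha}.\tag{4.6}$$
Put $u=s+h$, and let $\gamma$ and $\gamma_a$ be as in Proposition 3.2.

*The case $i=1$.* For $s<h$ the integrand is $O(h^Hs^{-\alpha})$, so this range contributes $O(h^H)$. For $s\ge h$ we have $\|g(u,s)\|\lesssim h^{-\alpha}$, and we make three replacements.

- Replace $\Gamma(u,s)$ by $Y(s)g(u,s)\sigma(s)$ and $Y(u)$ by $Y(s)$. The error is $O(h^{H+\beta-\alpha})$.
- Replace $F''(Z(u))-F''(Z(s))$ by $F'''(Z(s))(Z(u)-Z(s))$. The error is $O(h^{2H-\alpha})$.
- Replace $Z(u)-Z(s)$ by $\delta(\gamma)$. By (3.6), the error is $O(h^{2H})$.

All three errors are $O(h^H)$. What remains is $h^{-\alpha}W(s)\delta(\gamma)$, where
$$W(s)x=\big(F'''(Z(s))x\big)[Y(s)h^\alpha g(u,s)\sigma(s),Y(s)k(s)\sigma(s)].$$
By (3.5) and (4.6), Lemma 2.2 applies with $c=0$. The integral of the remaining term is $O(h^{2H-\rho})$, which is again $O(h^H)$.

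*The case $i=2$.* Assumption 3.1(iii) gives $D_sY(u)-D_sY(s)=O(h^\beta)$. Together with (3.6), (3.7) and (3.9), this yields
$$\lambda_2(u,s;k(s))=F''(Z(s))[\delta(\gamma_s),Y(s)k(s)\sigma(s)]+O(h^{H\wedge\beta}).$$
Apply Lemma 2.2 with $c=\rho$ to the multiplier $x\mapsto F''(Z(s))[x,Y(s)k(s)\sigma(s)]$ on $L_2(\mathcal H_1,\mathcal H_3)$. The integral of the first term is $O(h^{1-\alpha-2\rho})$.

Since $\alpha+\theta=\min\{H,\beta,1-\alpha-2\rho\}$, the lemma follows. ∎

*Proof of Theorem 4.1.* **Step 1: the terms exist.** By (3.6) and the chain rule,
$$\|U(u)-U(s)\|_{1,p}\lesssim(u-s)^{H\wedge\beta}.\tag{4.7}$$
Since $H\wedge\beta>\alpha$, it follows, using also (3.3) and (3.9), that
$$\|\mathcal K_g(U)(t,s)\sigma(s)\|_{1,p}^2+\|\mu(t,s)\|_p\lesssim(t-s)^{-2\alpha}+s^{-2\alpha}.\tag{4.8}$$
Let $\Lambda(h)$ be the inner integral in (4.4). Lemma 4.2 with $k(s)=h^{1+\alpha}\phi(s+h,s)$ gives $\Lambda(h)=O(h^{\theta-1})$. All these bounds depend on $g$ only through the constants in Assumption 3.1(i).

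**Step 2: kernels vanishing near the diagonal.** Suppose that $g(u,s)=0$ whenever $u-s$ is smaller than some positive constant. Then $\phi$ is bounded and $\mathcal K_g(y)(t,s)=\int_s^ty(u)\phi(u,s)du$. For $V=Y$ or $V=U$, formula (2.2) gives
$$\int_0^tV(u)\delta(\phi(u,\cdot)\sigma)\,du=\delta(\mathcal K_g(V)(t,\cdot)\sigma)+\int_0^t\!\!\int_s^t\operatorname{tr}\big(D_sV(u)\phi(u,s)\sigma(s)\big)du\,ds.$$
For $V=Y$ the right side is $Z(t)$. So $Z$ has an absolutely continuous version, with derivative $Y(u)\delta(\phi(u,\cdot)\sigma)$. By the ordinary chain rule, the left side for $V=U$ is $F(Z(t))-F(0)$. Insert (4.2) on the right. Since $\mu(u,s)=0$ for $u$ near $s$, Fubini's theorem gives (4.4).

**Step 3: general kernels.** Take a smooth function $\chi$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Set
$$g^\eta(u,s)=\chi((u-s)/\eta)\,1_{\{s>\eta\}}\,g(u,s).$$
Where $s>\eta$ and $\chi'((u-s)/\eta)\ne0$, we have $\eta^{-1}\|g(u,s)\|\lesssim(u-s)^{-1-\alpha}$. Hence $g^\eta$ satisfies Assumption 3.1(i) uniformly in $\eta$. We mark the associated objects with a superscript $\eta$. They satisfy (4.4) by Step 2.

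For fixed $0<s<u$ and small $\eta$, we have $g^\eta(u,s)=g(u,s)$ and $\phi^\eta(u,s)=\phi(u,s)$. Dominated convergence in (3.1) gives $\mathcal K_{g^\eta}(y)(u,r)\to\mathcal K_g(y)(u,r)$ in $L^p$ for each $y=D_{a_1}\cdots D_{a_k}Y$, $k\le2$. Now use the majorant (3.10) with $s=0$ in the estimates of Proposition 3.2. A second application of dominated convergence shows that, for all fixed time arguments,
$$Z^\eta(u)\to Z(u)\ \text{ in }\mathbb D^{1,p},\qquad\Gamma^\eta(u,s)\to\Gamma(u,s)\ \text{ and }\ N^\eta(u,a)\to N(u,a)\ \text{ in }L^p.$$
Consequently $U^\eta(u)\to U(u)$ in $\|\cdot\|_{1,p}$, and $\mu^\eta\to\mu$ and $\lambda^\eta\to\lambda$ pointwise in $L^p$.

By the uniform bounds (4.7) and (4.8), the Skorohod integral and the $\mu$-integral in (4.4) converge. For fixed $h$ we have $\|\lambda^\eta(s+h,s)\|_p\le C_hs^{-\alpha}$, so $\Lambda^\eta(h)\to\Lambda(h)$. The uniform bound $\Lambda^\eta(h)=O(h^{\theta-1})$ then gives convergence of the last term. This proves (4.4).

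**Step 4: proof of (4.5).** Put $u=s+\varepsilon$. For $s\le t-\varepsilon$, formula (4.3) gives
$$\mathcal K_{g_\varepsilon}(U)(t,s)-\mathcal K_g(U)(t,s)=(U(u)-U(s))g(u,s)-\int_s^u(U(v)-U(s))\phi(v,s)\,dv.$$
By (4.7), its $\|\cdot\|_{1,p}$ norm is $\lesssim\varepsilon^{H\wedge\beta}(\varepsilon^{-\alpha}+s^{-\alpha})$. For $s>t-\varepsilon$ we use (4.8). By (2.1), the Skorohod integrals in $J_\varepsilon(t)$ and in (4.4) differ by $O(\varepsilon^\theta)$.

By (4.2) and (4.3), the other terms of $J_\varepsilon(t)$ add up to
$$\int_0^{t-\varepsilon}\mu(t,s)\,ds+\int_\varepsilon^t\Lambda(h)\,dh+\int_0^{t-\varepsilon}\vartheta(s)\,ds.\tag{4.9}$$
Here, with $C=Y(u)g(u,s)\sigma(s)$,
$$\vartheta(s)=\operatorname{tr}\big(D_sU(u)g(u,s)\sigma(s)\big)-\mu(u,s)-\tfrac12F''(Z(u))[C]^2.$$
By Step 1, the first two terms of (4.9) differ from those in (4.4) by $O(\varepsilon^\theta)$. For the third, write $\Gamma=\Gamma(u,s)$, use (4.1) and complete the square:
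$$\begin{aligned}\vartheta(s)={}&-\tfrac12F''(Z(u))[\Gamma-C]^2+\tfrac12\big(F''(Z(u))-F''(Z(s))\big)[\Gamma,\Gamma-C]\\&+(\tfrac12\lambda_1+\lambda_2)(u,s;g(u,s)).\end{aligned}$$
For $s<\varepsilon$ this is $O(s^{-2\alpha})$, which contributes $O(\varepsilon^{2H})$. For $s\ge\varepsilon$ we have $\Gamma=O(\varepsilon^{-\alpha})$ and $\Gamma-C=O(\varepsilon^{\beta-\alpha})$, so the first line is $O(\varepsilon^{2\theta})$. The integral of the second line over $s\ge\varepsilon$ is $O(\varepsilon^\theta)$, by Lemma 4.2 with $h=\varepsilon$ and $k(s)=\varepsilon^\alpha g(s+\varepsilon,s)1_{\{s\ge\varepsilon\}}$. ∎

**Remark 4.3.** Suppose in addition that $\|\phi(t,s)\|\lesssim(t-s)^{c-1}$ for some $c>0$. Then $g(s,s)$ and $D_sU(s)$ exist as limits from the right, and
$$\mu(s+,s)=\operatorname{tr}\big(D_sU(s)g(s,s)\sigma(s)\big)-\tfrac12F''(Z(s))[Y(s)g(s,s)\sigma(s)]^2.$$
Integrating (4.2) turns (4.4) into exactly (1.2).

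For semimartingale kernels, [4] needs less than we do: two derivatives of $F$, finitely many moments, and no Hölder continuity of $Y$. Our stronger hypotheses are used to handle the singularity. The fourth derivative of $F$ enters only in the case $i=1$ of Lemma 4.2. If $H>1/3$, the direct bound $O(h^{H-\alpha})$ suffices there. The theorem then holds for $F\in C^3_{\rm pol}$, with $\theta\wedge(H-2\alpha)$ in place of $\theta$.

If $Y=\mathrm{id}$ and $\sigma$ is adapted, then $N(u,s)=\int_s^ug(u,r)D_s\sigma(r)\,dB(r)$ and $\Psi(s,s)=0$ for almost every $s$. This gives a formula for $X$ itself.

**Corollary 4.4.** *In the setting of Theorem 4.1, let $Y=\mathrm{id}$ and let $\sigma$ be adapted. With $u=s+h$,*
$$\begin{aligned}F(X(t))={}&F(0)+\int_0^t\mathcal K_g(F'(X))(t,s)\sigma(s)\,\delta B(s)+\frac12\int_0^tF''(X(s))[g(t,s)\sigma(s)]^2ds\\&+\int_0^t\!\!\int_0^{t-h}\Big\{\big(F''(X(u))-F''(X(s))\big)[g(u,s)\sigma(s),\phi(u,s)\sigma(s)]\\&\qquad\qquad\quad+F''(X(u))[N(u,s),\phi(u,s)\sigma(s)]\Big\}\,ds\,dh.\end{aligned}$$

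## 5. A Riemann sum approach to the Itô formula

Outside the range of Theorem 4.1, we keep the integrator and approximate the integrand. Let $\ell\ge1$. Let $\nu$ be a probability measure on $[0,1]$ that is symmetric about $1/2$ and integrates polynomials of degree at most $2\ell-1$ as Lebesgue measure does. The trapezoidal rule has $\ell=1$, Simpson's rule has $\ell=2$, and Gauss–Legendre rules give every $\ell$.

With $h=t/n$, $t_i=ih$ and $\Delta_i=Z(t_{i+1})-Z(t_i)$, put
$$S_n=\sum_{i=0}^{n-1}A_i\Delta_i,\qquad A_i=\int_0^1F'(Z(t_i)+x\Delta_i)\,\nu(dx).$$
These sums are themselves $X$-integrals. Indeed, $\mathcal K_g(1_{[0,u)}Y)(t,\cdot)=\mathcal K_g(Y)(u,\cdot)$ for $u\le t$, so (2.2) gives $S_n=\int_0^t\sum_iA_i1_{[t_i,t_{i+1})}Y\,dX$.

**Assumption 5.1.** If $\rho\ge\alpha$, nothing further is required. If $\rho<\alpha$, we require that $\|\sigma(u)-\sigma(s)\|_p\lesssim|u-s|^{\alpha-\rho}$, and that some operator-valued $C^1$ function $G$ on $(0,T]$ satisfies
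$$\|G(x)\|+x\|G'(x)\|\lesssim x^{-\alpha},$$
$$\|g(t,s)-G(t-s)\|+(t-s)\|\phi(t,s)-G'(t-s)\|\lesssim s^{-\alpha}.$$

One can always avoid this assumption by raising $\rho$ to $\alpha$. The kernel condition holds for $(t-s)^{-\alpha}$ and for the semigroup in Example 1.3. It also holds for the kernel of fractional Brownian motion with $H<1/2$, which is a multiple of
$$(t-s)^{-\alpha}+\alpha\int_s^t(u-s)^{-1-\alpha}\big(1-(s/u)^\alpha\big)du.$$
Indeed, the integral is $\lesssim s^{-\alpha}$ by scaling, and $1-(s/t)^\alpha\le((t-s)/s)^\alpha$.

**Theorem 5.2.** *Suppose that Assumptions 3.1 and 5.1 hold and that*
$$\kappa:=(2\ell+1)H-\tfrac12-\rho>0.$$
*Then, for every $F\in C^{4\ell+2}_{\rm pol}(\mathcal H_3;\mathcal H_4)$ and $t\in(0,T]$,*
$$\|F(Z(t))-F(0)-S_n\|_p\lesssim n^{-\kappa}.$$

Two Malliavin derivatives of $\sigma$ and $Y$ suffice, however large $\ell$ is. In the proof, the role of the variance of a Gaussian process is played by the random operator $R(u)=\int_0^u\Gamma(u,r)\Gamma(u,r)^*dr$. We measure it in trace norm.

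**Lemma 5.3.** *Under Assumptions 3.1 and 5.1, $\sum_i\|R(t_{i+1})-R(t_i)\|_p\lesssim h^{-\alpha-\rho}$.*

*Proof.* Consider first any $P(u,r)$ that vanishes for $u\le r$ and satisfies, for some $c\in(0,1)$,
$$\|P(u,r)\|_p+(u-r)\|\partial_uP(u,r)\|_p\lesssim r^{-2\alpha}(u-r)^{-c}.\tag{5.1}$$
For $r\in(t_j,t_{j+1})$ we have $\sum_i\|P(t_{i+1},r)-P(t_i,r)\|_p\lesssim r^{-2\alpha}(t_{j+1}-r)^{-c}$. Integrating in $r$ gives
$$\sum_i\int_0^t\|P(t_{i+1},r)-P(t_i,r)\|_p\,dr\lesssim h^{1-c}\sum_jt_{j+1}^{-2\alpha}\lesssim h^{-c}.$$
By (3.3), $P=\Gamma\Gamma^*$ satisfies (5.1) with $c=2\alpha$. This settles the case $\rho\ge\alpha$.

Now let $\rho<\alpha$, and put $\Gamma_0(u,r)=Y(r)G(u-r)\sigma(r)$ and $\Gamma_1=\Gamma-\Gamma_0$ for $r<u$. By (3.3) and Assumption 5.1,
$$\|\Gamma_1(u,r)\|_p+(u-r)\|\partial_u\Gamma_1(u,r)\|_p\lesssim r^{-\alpha}.$$
Hence $\Gamma\Gamma^*-\Gamma_0\Gamma_0^*=\Gamma_1\Gamma^*+\Gamma_0\Gamma_1^*$ satisfies (5.1) with $c=\alpha$.

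It remains to treat $R_0(u)=\int_0^u\Pi(u-r,r)dr$, where $\Pi(x,r)=Y(r)G(x)\sigma(r)(Y(r)G(x)\sigma(r))^*$. The difference $\Pi_i(x,r)=\Pi(x,r)-\Pi(x,t_i)$ satisfies
$$\|\Pi_i(x,r)\|_p+x\|\partial_x\Pi_i(x,r)\|_p\lesssim x^{-2\alpha}|r-t_i|^{\alpha-\rho}.$$
We have
$$\begin{aligned}R_0(t_{i+1})-R_0(t_i)={}&\int_{t_i}^{t_{i+1}}\Pi(x,t_i)\,dx+\int_{t_i}^{t_{i+1}}\Pi_i(t_{i+1}-r,r)\,dr\\&+\int_0^{t_i}\big(\Pi_i(t_{i+1}-r,r)-\Pi_i(t_i-r,r)\big)dr.\end{aligned}$$
The norms of the first terms have a bounded sum. The second term is $O(h^{1-\alpha-\rho})$. So is the third, whose norm is $\lesssim\int_0^\infty y^{-\alpha-\rho}\min(1,h/y)\,dy$. Summing over $i$ proves the lemma. ∎

*Proof of Theorem 5.2.* Let $M_i=\frac12(Z(t_i)+Z(t_{i+1}))$. Expand $x\mapsto F'(Z(t_i)+x\Delta_i)\Delta_i$ at $x=1/2$ and integrate against $\nu(dx)-dx$. By (3.6) and the properties of $\nu$,
$$S_n-F(Z(t))+F(0)=\sum_{\substack{q=2\ell+1\\q\text{ odd}}}^{4\ell+1}c_q\sum_iF^{(q)}(M_i)(\Delta_i^q)+O(h^{(4\ell+2)H-1}).\tag{5.2}$$
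Here $c_q=\frac1{(q-1)!}\int_0^1(x-\frac12)^{q-1}(\nu(dx)-dx)$, and a power denotes a repeated argument. The remainder is $O(h^{2\kappa})$.

Let $\gamma^i=\Gamma(t_{i+1},\cdot)-\Gamma(t_i,\cdot)$ and $Q_i=\int_0^T\gamma^i(r)\gamma^i(r)^*dr$. A trace class operator $\sum_kx_k\otimes y_k$ can fill two arguments of a bounded multilinear map $A$, as $\sum_kA(\dots,x_k,y_k)$. This operation is continuous in trace norm. For $q$ as in (5.2) and odd $j\le q$, define
$$S_{q,j}=\sum_iF^{(q)}(M_i)\big(\Delta_i^j,Q_i^{(q-j)/2}\big).$$
We claim that
$$S_{q,j}=(j-1)S_{q,j-2}+O(h^{(q-1)H-\alpha-\rho}),\tag{5.3}$$
where the first term is absent for $j=1$. Since $(q-1)H-\alpha-\rho\ge\kappa$, induction on $j$ then gives $S_{q,q}=O(h^\kappa)$, and the theorem follows from (5.2).

To prove (5.3), put $W_i=F^{(q)}(M_i)(\,\cdot\,,\Delta_i^{j-1},Q_i^{(q-j)/2})$. This is a multiplier, as a function of $(M_i,\Delta_i,\gamma^i)$, where $\gamma^i$ takes values in $L^2([0,T];L_2(\mathcal H_1,\mathcal H_3))$. By (3.5) and (3.6), $\|W_i\|_{1,p}\lesssim h^{(q-1)H}$. Formulas (3.6) and (2.2) give
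$$S_{q,j}=\delta\Big(\sum_iW_i\gamma^i\Big)+\sum_i\int_0^T\operatorname{tr}\big(D_aW_i\,\gamma^i(a)\big)da+O(h^{(q-1)H-\alpha}).$$
The divergence is $O(h^{(q-1)H-\alpha})$, by (2.1), (3.5) and (2.5).

For the trace, let $\omega_i(a)=a^{-\rho}+|a-t_i|^{-\rho}+|a-t_{i+1}|^{-\rho}$. Use (3.4), and apply (3.8) on the intervals $[t_i,t_{i+1}]$, $[0,t_i]$ and $[0,t_{i+1}]$. This gives
$$\begin{aligned}D_a\Delta_i&=\gamma^i(a)+O(h^H\omega_i(a)),\\D_aQ_i&=O(h^{2H}\omega_i(a)),\\D_aM_i&=\tfrac12\big(\Gamma(t_i,a)+\Gamma(t_{i+1},a)\big)+O(\omega_i(a)).\end{aligned}$$
Expand $D_aW_i$ by the product rule. By (2.3), the three error terms contribute at most a constant times
$$h^{(q-1)H}\sum_i\int_0^Tm_h(a-t_i)\omega_i(a)\,da\lesssim h^{(q-1)H-\alpha-\rho}.$$
The leading term of $D_a\Delta_i$ contributes exactly $(j-1)S_{q,j-2}$. By the symmetry of $F^{(q+1)}$, the leading term of $D_aM_i$ contributes
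$$\frac12\sum_iF^{(q+1)}(M_i)\big(R(t_{i+1})-R(t_i),\Delta_i^{j-1},Q_i^{(q-j)/2}\big).$$
This is $O(h^{(q-1)H-\alpha-\rho})$ by Lemma 5.3, which proves (5.3). ∎

## 6. Equations with multiplicative noise

We now verify Assumption 3.1(ii) for Example 1.3. The derivative $D_a\sigma(s)$ inherits the singularity of the kernel, which is why we allowed $\rho>0$.

**Proposition 6.1.** *Let $g$ satisfy Assumption 3.1(i) and $\|g(t,s)\|\lesssim(t-s)^{-\alpha}$. Let $b:[0,T]\times\mathcal H_2\to L_2(\mathcal H_1,\mathcal H_0)$ be measurable and $C^2$ in its second argument, with $b(\cdot,0)$, $b'$ and $b''$ bounded. Then the equation*
$$X(t)=\int_0^tg(t,s)b(s,X(s))\,dB(s)$$
*has a unique adapted solution that is bounded in $L^2(\Omega)$, and $\sigma(s)=b(s,X(s))$ satisfies Assumption 3.1(ii) with $\rho=\alpha$. Hence Theorem 4.1 applies if $H>1/4$, and Theorem 5.2 applies if $H>1/(2\ell+2)$.*

*Proof.* For adapted $v$, the commutation relation and the Burkholder–Davis–Gundy inequality give $\|\delta(v)\|^2_{k,p}\lesssim\int\|v(r)\|^2_{k,p}dr$ for $k\le2$. For $a\in[0,T)$ and $c\in\{0,\alpha\}$, equip adapted processes with the norm
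$$\sup_{a<t\le T}e^{-L(t-a)}(t-a)^c\|v(t)\|_{k,p}.$$
The operator $v\mapsto\int_a^\cdot g(\cdot,r)v(r)dB(r)$ then has squared norm at most a constant times
$$\sup_{x\le T}x^{2c}\int_0^xe^{-2Ly}y^{-2\alpha}(x-y)^{-2c}dy.$$
This tends to $0$ as $L\to\infty$ and does not depend on $a$.

Take $a=c=0$. The Picard iterates converge in every $L^p$ to the unique solution. We have
$$\|b(s,\xi)\|_{1,p}\lesssim1+\|\xi\|_{1,p},\qquad\|b(s,\xi)\|_{2,p}\lesssim1+\|\xi\|_{2,p}+\|\xi\|_{1,2p}^2.$$
Choosing $L$ large shows that the iterates are bounded, first in every $\mathbb D^{1,p}$ and then in every $\mathbb D^{2,p}$. By weak compactness, $\sup_t\|X(t)\|_{2,p}<\infty$.

Next take $c=\alpha$, and solve by iteration the linear equation
$$\Xi(t,a)=g(t,a)\sigma(a)+\int_a^tg(t,r)b'(r,X(r))\Xi(r,a)\,dB(r),\qquad t>a.$$
Since $\|b'(r,X(r))\xi\|_{1,p}\lesssim\|\xi\|_{1,p}+\|\xi\|_{2p}$, the same argument gives $\|\Xi(t,a)\|_{1,p}\lesssim(t-a)^{-\alpha}$.

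The derivative $D_aX(t)$ vanishes for $a>t$ and solves this equation for almost every $a<t$. The bounded function $d(t)=\int_0^t\|D_aX(t)-\Xi(t,a)\|_2^2da$ therefore satisfies $d(t)\lesssim\int_0^t(t-r)^{-2\alpha}d(r)dr$, and so it vanishes. Thus $1_{\{a<t\}}b'(t,X(t))\Xi(t,a)$ is a version of $D_a\sigma(t)$ with the required bound.

Finally, for $\rho=\alpha$ the condition $\rho<H$ means $H>1/4$, Assumption 5.1 is empty, and $\kappa=(2\ell+2)H-1$. ∎

## 7. Optimality of the conditions

In this section all Hilbert spaces are $\mathbb R$. We take $T=t=1$, $Y=1$ and $g(t,s)=(t-s)^{-\alpha}$ for $s<t$.

**Proposition 7.1.** *Let $0<H<1/2$ and $0\le\rho<1/2$.*

*(i) Suppose that $H\le\max(1/4,\rho)$, and let $F(x)=x^2$. There is a volatility satisfying Assumption 3.1 for which $J_\varepsilon(1)$ does not converge to $F(X(1))$ in probability.*

*(ii) Suppose that $(2\ell+1)H\le1/2+\rho$ and that $\nu$ is not exact in degree $2\ell$, and let $F(x)=x^{2\ell+1}$. There is a volatility satisfying Assumptions 3.1 and 5.1 for which $S_n$ does not converge to $F(X(1))$ in probability.*

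*Proof.* All random variables below lie in a fixed finite sum of Wiener chaoses. There, convergence in probability is equivalent to convergence in $L^2$. We write $I_k$ for the multiple Wiener integral.

**(i), the case $H\le1/4$.** Take $\sigma=1$ and put $k_\varepsilon(r,s)=\int_{(s,1]}g(u,r)\,g_\varepsilon(du,s)$. Then $J_\varepsilon(1)$ is a constant plus $I_2(\tilde k_\varepsilon)$, where $\tilde k_\varepsilon(r,s)=k_\varepsilon(r,s)+k_\varepsilon(s,r)$.

Let $\varepsilon<1/4$, $s<1/2$ and $r=s+\varepsilon x$ with $0<x<1$. Since $g(\cdot,s)$ is positive and decreasing on $(s,1]$, we have $k_\varepsilon(s,r)\ge0$. Also,
$$k_\varepsilon(r,s)\ge\varepsilon^{-2\alpha}\Big((1-x)^{-\alpha}-\alpha\int_1^\infty(y-1)^{-\alpha}y^{-1-\alpha}dy\Big).$$
The bracket exceeds $1$ for $x$ in a fixed interval $(x_0,1)$. Thus $\tilde k_\varepsilon^2\ge\varepsilon^{-4\alpha}\ge\varepsilon^{-1}$ on a set of measure $(1-x_0)\varepsilon/2$. So $\tilde k_\varepsilon$ cannot converge in $L^2([0,1]^2)$.

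**(i), the case $H\le\rho$.** Take $\sigma(s)=\int_0^1|r-s|^{-\rho}dB(r)$. Then
$$\mathbb E[D_sX(u)\sigma(s)]=g(u,s)\mathbb E\sigma(s)^2+\int_0^ug(u,r)|r-s|^{-2\rho}dr.$$
Using (4.3), we obtain
$$\mathbb EJ_\varepsilon(1)=\int_0^1g_\varepsilon(1,s)^2\,\mathbb E\sigma(s)^2ds+2\int_0^1\!\!\int_0^1|r-s|^{-2\rho}k_\varepsilon(r,s)\,dr\,ds.$$
In $k_\varepsilon$, split $g(u,r)$ into $g_\varepsilon(u,r)$ and $(g-g_\varepsilon)(u,r)$. By symmetry and Stieltjes integration by parts, the first piece contributes $\iint|r-s|^{-2\rho}g_\varepsilon(1,r)g_\varepsilon(1,s)\,dr\,ds$. The covariance formula for Skorohod integrals now yields
$$\mathbb EJ_\varepsilon(1)=\mathbb EX_\varepsilon(1)^2+2\int_0^{1-\varepsilon}\Big(\psi(\varepsilon)\varepsilon^{-\alpha}-\alpha\int_\varepsilon^{1-s}\psi(y)y^{-1-\alpha}dy\Big)ds,$$
where $\psi(y)=\int_0^\varepsilon x^{-\alpha}(y-x)^{-2\rho}dx$. The function $\psi$ is positive and strictly decreasing on $[\varepsilon,\infty)$. By scaling, the bracket is at least
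$$\alpha\int_\varepsilon^\infty(\psi(\varepsilon)-\psi(y))y^{-1-\alpha}dy=c\,\varepsilon^{2(H-\rho)}\ge c>0.$$
Since $X_\varepsilon(1)\to X(1)$ in $L^2$ by (2.1), the mean of $J_\varepsilon(1)$ does not tend to that of $X(1)^2$.

**(ii)** Let $q=2\ell+1$ and $\sigma=z+\zeta$, where $z\in\mathbb R$ and $\zeta(s)=\int_s^1(r-s)^{-\rho}dB(r)$. This process is $(1/2-\rho)$-Hölder in every $L^p$, and it satisfies both assumptions. With $g_i=g(t_{i+1},\cdot)-g(t_i,\cdot)$, expansion (5.2) is exact and reads
$$S_n-X(1)^q=q!\,c_q\sum_i\big(zI_1(g_i)+\delta(g_i\zeta)\big)^q,\qquad c_q\ne0.$$
The mean of the sum is a polynomial in $z$ of degree at most $q$. By two Gaussian integrations by parts, its coefficient of $z^{q-1}$ is
$$q(q-1)(q-2)\sum_i\mathbb E[I_1(g_i)^{q-3}]\int_0^1g_i(s)^2\int_s^1g_i(r)(r-s)^{-\rho}dr\,ds.$$
The innermost integral is a positive constant times $(t_{i+1}-s)_+^{1-\alpha-\rho}-(t_i-s)_+^{1-\alpha-\rho}$, so it is nonnegative. Keeping only $s\in(t_i,t_{i+1})$, we find that the coefficient is at least
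$$c\,n\,h^{(q-3)H}h^{2-3\alpha-\rho}=c\,h^{\kappa}\ge c>0,$$
because $\kappa\le0$. If the means tended to zero for $q+1$ distinct values of $z$, then every coefficient would tend to zero. Hence convergence fails for all but at most $q$ values of $z$. ∎

**Remark 7.2.** The Gaussian thresholds $1/4$ and $1/(4\ell+2)$ are known [6, 9]. What Proposition 7.1 adds is that dependence of the volatility on the noise moves them, to $\max(1/4,\rho)$ and $(1+2\rho)/(4\ell+2)$. The random volatilities used in the proof anticipate the noise. We do not claim that the dependence on $\rho$ is optimal within the smaller class of adapted volatilities.
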